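# A SHORT PROOF OF THE CHARACTERIZATION OF THE SCATTERING DATA FOR THE MATRIX SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: A short and self-contained proof is given of the Aktosun–Weder characterization of the scattering data for the half-line matrix Schrödinger equation. The boundary condition is an arbitrary selfadjoint one, and the potential is hermitian and integrable with a finite first moment. Parseval's equality is derived from a flux identity and is then read as a triangular factorization of the Marchenko operator. The factorization yields the necessary conditions, and the positivity of that operator yields the solvability of the inverse problem. No contour integration or Riemann–Hilbert problem is used. Short proofs are also given of the continuity of the scattering matrix at zero energy and of the Agranovich–Marchenko form of the characterization.

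## 1. INTRODUCTION

A matrix potential on the half line and a selfadjoint boundary condition form an input data set $\mathbf D$. They determine a scattering data set $\mathbf S$, made up of the scattering matrix, the bound-state energies, and the normalization matrices. To characterize the scattering data is to describe the range of the map $\mathbf D\mapsto\mathbf S$ and to invert the map on that range.

Agranovich and Marchenko [1] did this for the Dirichlet boundary condition. Aktosun and Weder did it for all selfadjoint boundary conditions in Theorem 5.1 of [4], which reappears as Theorem 2.6.1 of their book [5]. That theorem is our subject, and our comparisons refer to [4]. The general boundary condition was also treated by Harmer [9] and by Xu and Yang [13].

In [4,9,13] the Marchenko equation is derived by contour integration. To justify this, one needs the behavior of the inverse Jost matrix near zero, near infinity, and near its poles, which [4,13] take from [2,3]. In [4] the unique solvability of the equation at the origin then requires a Riemann–Hilbert problem, and the main analytic steps of the inverse problem are quoted from [1].

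We need none of these inputs. The direct problem is reduced to the identity
$$(I+\mathbf K)(I+\mathbf F)(I+\mathbf K^\dagger)=I,\tag{1.1}$$
where $I+\mathbf K$ is the transformation operator and $I+\mathbf F$ is the Marchenko operator. To prove (1.1), all we need to know about zero energy is that it is not an eigenvalue. The identity gives at once the Marchenko equation, the decay of its kernel, and its unique solvability at the origin. The high-energy expansion comes from one algebraic identity, (4.7). In the inverse problem, the inequality $I+\mathbf F\ge0$ carries the solvability from $x=0$ to all $x$.

Several ingredients are classical, although we prove them here. The passage from Parseval's equality to the Marchenko equation goes back, in the Dirichlet case, to Marchenko [1]. Its operator form is in Faddeev's survey [7], which builds on work of Kay and Moses. For general boundary conditions, Parseval's equality is proved by other means in [12]. The kernel $K$, the differentiation along the diagonal, and the smooth approximation in Section 7 follow [1]; see also [13]. Hankel operators are used systematically in inverse scattering in [8]. The normal form of the boundary condition is Kuchment's [11], and the finiteness of the number of bound states rests on an estimate of Bargmann's type [6]. We use without proof only textbook analysis, including the Fredholm alternative, the representation theorem for closed forms, and Stone's formula [10].

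Section 2 fixes the notation, and Section 3 states the theorem. Sections 4–6 treat the direct problem. Section 7 treats the inverse problem and completes the proof. Section 8 supplies the value of the scattering matrix at $k=0$. Section 9, which is not needed for the main theorem, derives the Agranovich–Marchenko form of the characterization.

## 2. THE MATRIX SCHRÖDINGER EQUATION

Here we describe the equation, the boundary condition, and the scattering data. The equation is
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x\in\mathbf R^+:=(0,\infty),\tag{2.1}$$
where the measurable $n\times n$ matrix $V$ satisfies
$$V(x)^\dagger=V(x),\qquad \int_0^\infty dx\,(1+x)\,|V(x)|<\infty.\tag{2.2}$$
The boundary condition is
$$-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\tag{2.3}$$
with constant $n\times n$ matrices such that
$$A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.\tag{2.4}$$
A dagger denotes the adjoint, an asterisk the complex conjugate, and $C$ a generic constant. Scalar products are antilinear in the first argument.

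Let $W[\psi,\chi]:=\psi^\dagger\chi'-\psi'^\dagger\chi$. If $-\psi''+V\psi-\lambda^*\psi=g_1$ and $-\chi''+V\chi-\lambda\chi=g_2$, then
$$W[\psi,\chi]'=g_1^\dagger\chi-\psi^\dagger g_2.\tag{2.5}$$

**Proposition 2.1** *Assume (2.4), and let $\mathcal L\subset\mathbf C^{2n}$ be the column space of $\begin{bmatrix}A\\B\end{bmatrix}$. Then:*

(a) *Condition (2.3) says that $(\psi(0),\psi'(0))\in\mathcal L$. If $\psi$ and $\chi$ both satisfy it, then $W[\psi,\chi](0)=0$.*

(b) *There are orthogonal projections $P$ and $Q=I-P$ and a hermitian matrix $\Lambda=P\Lambda P$ such that*
$$\mathcal L=\{(a,b):\ Qa=0,\ Pb=\Lambda a\}.\tag{2.6}$$

PROOF: By (2.4), $\mathcal L$ has dimension $n$, and the nondegenerate form $\omega((a,b),(c,d)):=a^\dagger d-b^\dagger c$ vanishes on it. So $\mathcal L$ equals its $\omega$-annihilator, which is the set described by (2.3). This gives (a).

Let $P$ project onto $\operatorname{Ran}A$. By (a), $(0,b)\in\mathcal L$ if and only if $Pb=0$. Hence for each $a\in\operatorname{Ran}P$ there is exactly one $\Lambda a\in\operatorname{Ran}P$ with $(a,\Lambda a)\in\mathcal L$. Put $\Lambda Q=0$. Then (2.6) holds, and $\Lambda$ is hermitian because $\omega$ vanishes on $\mathcal L$. ∎

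The following objects are those of [4]; their existence is shown in Sections 4 and 5. For $\operatorname{Im}k\ge0$, the Jost solution is the matrix solution of (2.1) with $f(k,x)=e^{ikx}[I+o(1)]$ as $x\to\infty$. The Jost matrix is
$$J(k):=f(-k^*,0)^\dagger B-f'(-k^*,0)^\dagger A.$$
Thus, for $\psi=f(k,\cdot)$, the left-hand side of (2.3) equals $-J(-k^*)^\dagger$. For real $k\neq0$, the scattering matrix and the physical solution are
$$S(k):=-J(-k)J(k)^{-1},\qquad \Psi(k,x):=f(-k,x)+f(k,x)S(k).\tag{2.7}$$
Let $i\kappa_1,\dots,i\kappa_N$ be the zeros of $\det J$ in the open upper half plane, and let $P_j$ be the orthogonal projection onto $\operatorname{Ker}J(i\kappa_j)^\dagger$. Put
$$A_j:=\int_0^\infty dx\,f(i\kappa_j,x)^\dagger f(i\kappa_j,x),\qquad M_j:=(I-P_j+P_jA_jP_j)^{-1/2}P_j,$$
and $\Psi_j(x):=f(i\kappa_j,x)M_j$. The scattering data set of $\mathbf D=\{V,A,B\}$ is $\mathbf S=\{S,\{\kappa_j,M_j\}_{j=1}^N\}$.

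## 3. THE CHARACTERIZATION OF THE SCATTERING DATA

We now define the two classes and state the theorem.

**Definition 3.1** *The Faddeev class consists of the sets $\mathbf D=\{V,A,B\}$ satisfying (2.2) and (2.4). The pairs $(A,B)$ and $(AT,BT)$ are identified when $T$ is invertible.*

**Definition 3.2** *Let $\mathbf S$ consist of a measurable $n\times n$ matrix function $S(k)$ of real $k$, distinct positive numbers $\kappa_1,\dots,\kappa_N$ with $N\ge0$, and nonzero nonnegative hermitian matrices $M_1,\dots,M_N$. It belongs to the Marchenko class if it has the following four properties.*

**(1)** *We have*
$$S(-k)=S(k)^\dagger=S(k)^{-1},\tag{3.1}$$
$$S(k)=S_\infty+\frac{G_1}{ik}+o\Big(\frac1k\Big),\qquad k\to\pm\infty,\tag{3.2}$$
*with constant matrices $S_\infty$ and $G_1$. The function*
$$F_s(y):=\frac1{2\pi}\int_{-\infty}^\infty dk\,[S(k)-S_\infty]\,e^{iky}$$
*is bounded on $\mathbf R$ and integrable on $\mathbf R^+$.*

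**(2)** *$F_s$ is locally absolutely continuous on $\mathbf R^+$, and $\int_0^\infty dy\,(1+y)|F_s'(y)|<\infty$.*

**(3)** *The physical solution constructed from $\mathbf S$ satisfies (2.3) with the boundary matrices constructed from $\mathbf S$.*

**(4)** *With $F(y):=F_s(y)+\sum_jM_j^2e^{-\kappa_jy}$, the Marchenko equation*
$$K(x,y)+F(x+y)+\int_x^\infty dz\,K(x,z)F(z+y)=0,\qquad y>x,\tag{3.3}$$
*has exactly one integrable solution at $x=0$.*

The construction meant in (3) is the following. Solve (3.3) for every $x\ge0$, and put
$$V(x)=-2\frac{d}{dx}K(x,x),\qquad f(k,x)=e^{ikx}I+\int_x^\infty dy\,K(x,y)e^{iky}.\tag{3.4}$$
Form $\Psi$ from $f$ and the given $S$ as in (2.7). With $K_0:=K(0,0)$, take for $\begin{bmatrix}A\\B\end{bmatrix}$ a solution of rank $n$ of
$$(I-S_\infty)A=0,\qquad (I+S_\infty)B=(G_1-S_\infty K_0-K_0S_\infty)A.\tag{3.5}$$
Section 7 shows that (1), (2), and (4) make these steps possible. In [4], properties (3) and (4) are called $(3_a)$ and $(4_a)$, and the absolute continuity in (2) is implicit; see (16.12) there.

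**Theorem 3.3** (Theorem 5.1 of [4]) *The map $\mathbf D\mapsto\mathbf S$ is a bijection from the Faddeev class onto the Marchenko class. More precisely:*

(a) *If $\mathbf D$ is in the Faddeev class, then its scattering data set is in the Marchenko class, and (3.3)–(3.5) return $\mathbf D$.*

(b) *If $\mathbf S$ is in the Marchenko class, then (3.3)–(3.5) produce a unique $\mathbf D$ in the Faddeev class.*

(c) *The scattering data set of the $\mathbf D$ in (b) is $\mathbf S$.*

The single value $S(0)$ is not an independent datum, since replacing it by $-I$ preserves all four properties. We therefore work with $k\ne0$. Section 8 shows that the scattering matrix of any $\mathbf D$ extends continuously to $k=0$, so that (3.1) and (3) hold there as well.

## 4. THE JOST SOLUTION AND THE SCATTERING MATRIX

In this section and the next, $\mathbf D$ is in the Faddeev class. Put
$$\sigma(x):=\int_x^\infty ds\,|V(s)|,\qquad \eta(x):=\int_x^\infty ds\,\sigma(s).$$
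By (2.2), $\sigma$ is integrable and $(1+x)\sigma$ is bounded. Hence
$$\int_0^\infty dx\,(1+x)\,\sigma(x)^2<\infty.\tag{4.1}$$
Let $\mathcal W$ be the set of Fourier transforms of integrable matrix functions on $\mathbf R$.

**Proposition 4.1** *Let $\operatorname{Im}k\ge0$. Then:*

(a) *The only solution of (2.1) that is $o(e^{ikx})$ as $x\to\infty$ is zero.*

(b) *The Jost solution exists and has the form (3.4), where $K$ is continuous for $0\le x\le y$ and*
$$K(x,x)=\frac12\int_x^\infty ds\,V(s),\qquad |K(x,y)|\le C\sigma\Big(\frac{x+y}2\Big).\tag{4.2}$$

(c) *For $t\ge2x$, the derivative $\partial_x[K(x,t-x)]$ exists, is continuous, and is bounded by $C\sigma(x)\sigma(t/2)$.*

(d) *The function $m:=e^{-ikx}f$ and its derivative $m'$ are continuous in $k$. Uniformly in $k$, we have $|m-I|\le C\eta(x)$ and $|m'|\le C\sigma(x)$.*

(e) *For real $k$, both $ik[f(k,0)-I]+K_0$ and $f'(k,0)-ikI+K_0$ belong to $\mathcal W$.*

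PROOF: The function $e^{ikx}m$ solves (2.1) if and only if $(m'+2ikm)'=Vm$. If such an $m$ has a limit at infinity, then so does $m'$, and the latter limit must be zero. Therefore
$$m'(x)=-\int_x^\infty ds\,e^{2ik(s-x)}V(s)m(s).\tag{4.3}$$
If $m\to0$, this gives $\sup_{x\ge a}|m|\le\eta(a)\sup_{x\ge a}|m|$. Taking $a$ large proves (a).

Next we solve by iteration
$$K(x,y)=\frac12\int_{(x+y)/2}^\infty ds\,V(s)+\int_x^{(x+y)/2}dr\int_r^\infty ds\,V(s)K(s,s+x+y-2r).\tag{4.4}$$
By induction, the $j$th term of the series is continuous and bounded by $\frac12\sigma(\frac{x+y}2)\eta(x)^j/j!$. This gives (4.2). It also gives (c), because (4.4) implies
$$\partial_x[K(x,t-x)]=-\int_x^\infty ds\,V(s)K(s,s+t-2x).$$

Put $m(k,x):=I+\int_0^\infty dt\,K(x,x+t)e^{ikt}$. By Fubini's theorem, (4.4) becomes
$$m(k,x)=I+\int_x^\infty dr\,e^{2ik(r-x)}\int_r^\infty ds\,V(s)m(k,s).$$
Differentiating, we get
$$m'+2ik(m-I)=-\int_x^\infty ds\,V(s)m(k,s).\tag{4.5}$$
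So $e^{ikx}m$ is the Jost solution, and (d) follows from (4.2) and (4.3).

Finally, $m(k,s)-I$ is the Fourier transform of a function whose $L^1$ norm is bounded in $s$. Hence $m'(k,0)\in\mathcal W$ by (4.3), and $\int_0^\infty ds\,Vm\in2K_0+\mathcal W$. Now (4.5) at $x=0$ gives (e). ∎

By (2.5) the following Wronskians are constant, and (d) evaluates them at infinity:
$$W[f(k),f(k)]=2ikI\quad(k\in\mathbf R),\qquad W[f(-k^*),f(k)]=0\quad(\operatorname{Im}k\ge0).\tag{4.6}$$

**Proposition 4.2** *For real $k\ne0$ the following hold:*

(a) *$J(k)$ is invertible, and $S(k)$ is the only matrix $X$ for which $f(-k,\cdot)+f(k,\cdot)X$ satisfies (2.3).*

(b) *$S$ satisfies (3.1) and (3.2), and $F_s$ is bounded on $\mathbf R$.*

(c) *$A$ and $B$ satisfy (3.5).*

PROOF: If $J(-k)^\dagger v=0$, then $\psi=f(k,\cdot)v$ satisfies (2.3), so $0=W[\psi,\psi]=2ik|v|^2$. Thus $J(\pm k)$ is invertible, and the only possible $X$ is
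$$X(k)=-[J(-k)^\dagger]^{-1}J(k)^\dagger.$$
Clearly $X(k)X(-k)=I$. The Wronskian of $f(-k)+f(k)X$ with itself vanishes, which by (4.6) means $X^\dagger X=I$. Hence $X(k)=X(-k)^\dagger=S(k)$. This proves (a) and (3.1).

With $P,Q,\Lambda$ as in (2.6), define $D$ and $d$ by
$$D(k):=Qf(k,0)+\frac{Pf'(k,0)-\Lambda f(k,0)}{ik}=I+\frac{d(k)}{ik}.$$
Proposition 4.1(e) gives $d\in-K_0-\Lambda+\mathcal W$. Put $S_\infty:=P-Q$. By (2.6), the boundary condition for $\Psi$ reads $D(k)S(k)=S_\infty D(-k)$, that is,
$$ik\,[S(k)-S_\infty]=-d(k)S(k)-S_\infty d(-k).\tag{4.7}$$
Since $S$ is unitary, $S-S_\infty=O(1/k)$. Inserting this on the right of (4.7), we obtain
$$ik\,[S(k)-S_\infty]=G_1+w(k)+O\Big(\frac1{1+|k|}\Big),\qquad w\in\mathcal W,\tag{4.8}$$
with $G_1=K_0S_\infty+S_\infty K_0+2\Lambda$. This proves (3.2). It also turns (3.5) into $QA=0$ and $PB=\Lambda A$, which proves (c).

By (4.8), $S-S_\infty$ differs from $(G_1+w)/(1+ik)$ by an integrable function. The factor $1/(1+ik)$ is the Fourier transform of a bounded function, and convolution with an integrable function preserves boundedness. Hence $F_s$ is bounded. ∎

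## 5. BOUND STATES AND PARSEVAL'S EQUALITY

We now find the spectral measure of the Schrödinger operator. Consider the form
$$q[\psi]:=\int_0^\infty dx\,\big(|\psi'|^2+\psi^\dagger V\psi\big)+\psi(0)^\dagger\Lambda\psi(0),\qquad \psi\in H^1(\mathbf R^+),\quad Q\psi(0)=0.$$
It is closed and bounded below, because $\|\psi\|_\infty^2\le2\|\psi\|_2\|\psi'\|_2$. The associated selfadjoint operator $H$ acts as $-\psi''+V\psi$. Its domain consists of those $\psi\in H^1$ for which this expression is in $L^2$ and (2.3) holds. Let $E$ be its spectral measure.

**Proposition 5.1** *The operator $H$ has the following properties:*

(a) *$E((-\infty,0))$ has finite rank, and $E(\{0\})=0$.*

(b) *The zeros of $\det J$ in the open upper half plane are finitely many points $i\kappa_j$ with $\kappa_j>0$, and the negative eigenvalues are the numbers $-\kappa_j^2$.*

(c) *$M_j$ is nonnegative and hermitian with range $\operatorname{Ran}P_j$. The map $v\mapsto\Psi_jv$ is unitary from that range onto the eigenspace of $-\kappa_j^2$.*

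PROOF: Choose $0=a_0<\dots<a_p<a_{p+1}=\infty$ with $\int_{a_i}^{a_{i+1}}dx\,x|V|\le1$. Suppose $\psi$ vanishes at $a_0,\dots,a_p$. Then $|\psi(x)|^2\le x\int_{a_i}^{a_{i+1}}|\psi'|^2$ on $(a_i,a_{i+1})$, and hence $q[\psi]\ge0$. So the rank in (a) is at most $n(p+1)$. Functions in $H^1$ tend to zero, so Proposition 4.1(a) shows that zero is not an eigenvalue.

Let $\operatorname{Im}k>0$, and let $\psi\in H^1$ solve (2.1). Then $W[f(-k^*),\psi]$ is constant and integrable, hence zero. These are $n$ independent linear conditions on the $2n$-dimensional space of solutions, and the columns of $f(k,\cdot)$ satisfy them by (4.6). Thus the solutions in $H^1$ are exactly the functions $f(k,\cdot)v$. Such a function satisfies (2.3) if and only if $J(-k^*)^\dagger v=0$. Since eigenvalues are real, (b) follows from (a).

The matrix $I-P_j+P_jA_jP_j$ is positive definite and commutes with $P_j$. This gives the stated properties of $M_j$ and the identity $M_jA_jM_j=P_j$, which proves (c). ∎

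For $g\in L^2(\mathbf R^+)$ with bounded support, define
$$\Phi g:=\Big(\frac1{\sqrt{2\pi}}\int_0^\infty dx\,\Psi(k,x)^\dagger g(x),\ \int_0^\infty dx\,\Psi_1^\dagger g,\ \dots,\ \int_0^\infty dx\,\Psi_N^\dagger g\Big),\qquad k>0.$$

**Proposition 5.2** *$\Phi$ extends to an isometry from $L^2(\mathbf R^+)$ into*
$$\mathcal R:=L^2(\mathbf R^+)\oplus\operatorname{Ran}M_1\oplus\dots\oplus\operatorname{Ran}M_N.$$

PROOF: Let $g$ vanish for $x>a$, and let $\operatorname{Re}k>0$ and $\operatorname{Im}k\ge0$. Let $u_0$ be the solution of $-u''+Vu-k^2u=g$ that vanishes for $x\ge a$. Since $J(-k^*)$ is invertible, there is a unique vector $c(k)$ for which $u:=u_0+f(k,\cdot)c(k)$ satisfies (2.3). On $[0,a]$, the function $u$ depends continuously on $k$.

For $\operatorname{Im}k>0$ we have $u=(H-k^2)^{-1}g$. So $(g,(H-\lambda)^{-1}g)$ extends continuously from the upper half plane to $\lambda=k^2>0$. By Stone's formula, the measure $(g,E(d\lambda)g)$ has the density $\pi^{-1}\operatorname{Im}(g,u)$ on $(0,\infty)$.

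Let $k>0$. Integrate (2.5) over $(0,a)$ for the pairs $(u,u)$ and $(\Psi,u)$. The Wronskians vanish at $0$, and (4.6) evaluates them at $a$. We get
$$\operatorname{Im}(g,u)=k|c|^2,\qquad \int_0^\infty dx\,\Psi^\dagger g=-2ik\,S(k)^\dagger c.$$
Since $d\lambda=2k\,dk$ and $S$ is unitary,
$$(g,E(d\lambda)g)=\frac1{2\pi}\Big|\int_0^\infty dx\,\Psi(k,x)^\dagger g(x)\Big|^2dk.\tag{5.1}$$
By Proposition 5.1, the rest of the measure consists of the masses $|\int\Psi_j^\dagger g|^2$ at the points $-\kappa_j^2$. The total mass is $\|g\|_2^2$. ∎

## 6. THE MARCHENKO INTEGRAL EQUATION

In this section we rewrite Parseval's equality as (1.1) and read off its consequences. The first step involves only $\mathbf S$ and will serve the inverse problem as well.

Write $\hat h(k):=\int dy\,e^{iky}h(y)$, and extend functions on $\mathbf R^+$ by zero. For $h\in L^2(\mathbf R^+)$ put
$$(\mathbf Fh)(x):=\int_0^\infty dy\,F(x+y)h(y),$$
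$$Uh:=\Big(\frac{\hat h(k)+S(-k)\hat h(-k)}{\sqrt{2\pi}},\ M_1\hat h(i\kappa_1),\dots,M_N\hat h(i\kappa_N)\Big)\in\mathcal R.$$

**Proposition 6.1** *If $\mathbf S$ satisfies (3.1) and (3.2), then $F$ is hermitian, $\mathbf F$ is bounded on $L^2(\mathbf R^+)$, and $I+\mathbf F=U^\dagger U$.*

PROOF: The first claim follows from $S(k)^\dagger=S(-k)$. Define $\Theta$ on $L^2(\mathbf R)$ by $\widehat{\Theta h}(k)=S(-k)\hat h(-k)$, that is,
$$(\Theta h)(x)=S_\infty h(-x)+\int_{-\infty}^\infty dy\,F_s(x+y)h(y).\tag{6.1}$$
By (3.1), $\Theta$ is a unitary involution, so it is selfadjoint. Its compression to $L^2(\mathbf R^+)$ has the kernel $F_s(x+y)$. Moreover,
$$(h,h+\Theta h)=\frac12\|h+\Theta h\|_2^2=\frac1{2\pi}\int_0^\infty dk\,|\hat h(k)+S(-k)\hat h(-k)|^2,$$
because the last integrand is even in $k$. The remaining terms of $F$ contribute $\sum_j|M_j\hat h(i\kappa_j)|^2$ to $(h,\mathbf Fh)$. ∎

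**Proposition 6.2** *Let $\mathbf D$ be in the Faddeev class. Then:*

(a) *$F$ is continuous on $[0,\infty)$, and $|F(y)|\le C\sigma(y/2)$.*

(b) *The kernel $K$ of Proposition 4.1 satisfies (3.3) for $0\le x\le y$.*

(c) *The scattering data set has properties (1), (2), and (4).*

PROOF: Let $(\mathbf Kg)(x):=\int_x^\infty dy\,K(x,y)g(y)$. By (4.2) and Schur's test, $\mathbf K$ is bounded on $L^2(\mathbf R^+)$. If $g$ has bounded support and $h=(I+\mathbf K^\dagger)g$, then (3.4) gives $\int dx\,f(k,x)^\dagger g(x)=\hat h(-k^*)$. Therefore
$$\Phi=U(I+\mathbf K^\dagger).\tag{6.2}$$
Propositions 5.2 and 6.1 now give (1.1).

The kernel of $\mathbf K^{j+1}$ is the integral of $K(x,z_1)K(z_1,z_2)\cdots K(z_j,y)$ over $x<z_1<\dots<z_j<y$. Bound the last factor by $C\sigma(\frac{x+y}2)$ and, for $i\le j$, the $i$th factor by $C\sigma(z_i/2)$. The integral is then at most $C\sigma(\frac{x+y}2)[2C\eta(0)]^j/j!$. So the Neumann series converges, and $(I+\mathbf K)^{-1}=I+\mathbf L$. The kernel $L$ is supported in $x\le y$, is continuous there, and is bounded by $C\sigma(\frac{x+y}2)$.

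We can now write (1.1) in two ways:
$$I+\mathbf F=(I+\mathbf L)(I+\mathbf L^\dagger),\qquad (I+\mathbf K)(I+\mathbf F)=I+\mathbf L^\dagger.\tag{6.3}$$
Compare kernels for $x<y$. The first identity gives, almost everywhere,
$$F(x+y)=L(x,y)+\int_y^\infty dz\,L(x,z)L(y,z)^\dagger,$$
so $F$ has a representative satisfying (a). The second identity gives (3.3) almost everywhere, and then everywhere by continuity. This proves (b).

Property (1) follows from (a) and Proposition 4.2(b). For (4), note that $K(0,\cdot)$ is an integrable solution. The difference $X$ of two integrable solutions is bounded because $F$ is, so $X\in L^2$. Taking adjoints in the homogeneous equation gives $(I+\mathbf F)X^\dagger=0$. By (6.3), $I+\mathbf F$ is invertible, so $X=0$.

For (2), put $y=x$ in (3.3):
$$F(2x)=-\frac12\int_x^\infty ds\,V(s)-\int_{2x}^\infty dt\,K(x,t-x)F(t).$$
By (a) and Proposition 4.1(c), the last integral is continuously differentiable, with derivative bounded by $C\sigma(x)^2$. Hence $F$ is absolutely continuous and $|4F'(2x)-V(x)|\le C\sigma(x)^2$. Since $F-F_s$ is a finite sum of decaying exponentials, (2.2) and (4.1) give (2). ∎

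## 7. THE SOLUTION TO THE INVERSE PROBLEM

We now justify the construction (3.3)–(3.5) and prove the theorem.

**Proposition 7.1** *Let $\mathbf S$ have properties (1), (2), and (4). Then:*

(a) *For every $x\ge0$, (3.3) has exactly one integrable solution.*

(b) *The potential $V$ in (3.4) satisfies (2.2), and $K_0$ is hermitian.*

(c) *The function $f$ in (3.4) is the Jost solution for $V$, and $K$ is the kernel of Proposition 4.1.*

(d) *For any boundary matrices satisfying (2.4), the function $\tilde F$ formed from the scattering data of $\{V,A,B\}$ equals $F$.*

PROOF: Put $\tau(x):=\int_x^\infty dy\,|F'(y)|$. Then $|F|\le\tau$, and (4.1) holds with $\tau$ in place of $\sigma$. For $t>0$ write
$$b_x(t):=K(x,x+t),\qquad F_x(t):=F(2x+t),\qquad (T_xb)(t):=\int_0^\infty ds\,b(s)F_x(s+t).$$
Equation (3.3) becomes $(I+T_x)b_x=-F_x$ in $L^1(\mathbf R^+)$. We have $\|T_x\|\le\|F_x\|_1$. The operator $T_x$ is compact, because $F_x$ is an $L^1$ limit of finite sums of decaying exponentials, and these give operators of finite rank.

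To prove (a), suppose $(I+T_x)b=0$. Then $b$ is bounded. Let $h(y)$ be a column of $b(y-x)^\dagger$ for $y>x$, and let $h=0$ on $(0,x)$. Then $h\in L^1\cap L^2$, and $(I+\mathbf F)h$ vanishes on $(x,\infty)$. Hence
$$\|Uh\|^2=(h,(I+\mathbf F)h)=0,$$
so $(I+\mathbf F)h=0$ on all of $\mathbf R^+$. Thus the row $h^\dagger$ solves the homogeneous equation at $x=0$, and (4) forces $h=0$. The Fredholm alternative gives (a).

We turn to (b), using a dot for $\partial_x$. The map $x\mapsto F_x$ is continuously differentiable into $L^1$, with $\|\dot F_x\|_1=2\tau(2x)$, and $\|F_x\|_1\to0$ as $x\to\infty$. So $(I+T_x)^{-1}$ is continuously differentiable and uniformly bounded for $x\ge0$. The equation and its derivative give
$$\|b_x\|_1\le C\|F_x\|_1,\qquad \|b_x\|_\infty\le C\tau(2x),\qquad \|\dot b_x\|_1\le C\tau(2x).$$
The equation also shows that $K$ is continuous and that
$$K(x,x)=-F(2x)-\int_0^\infty ds\,b_x(s)F_x(s).\tag{7.1}$$
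Both factors in the integral are continuously differentiable into $L^1$ and continuous into $L^\infty$. Hence $K(x,x)$ is locally absolutely continuous, and
$$V(x)=4F'(2x)+2\int_0^\infty ds\,\big(\dot b_xF_x+b_x\dot F_x\big).\tag{7.2}$$
The integral is bounded by $C\tau(2x)^2$, so $(1+x)V$ is integrable.

Since $F$ is hermitian, $F_x=-b_x^\dagger-(T_xb_x)^\dagger$. Substituting this in (7.1), we get
$$K(x,x)=-F(2x)+\int_0^\infty ds\,b_xb_x^\dagger+\int_0^\infty ds\int_0^\infty dt\,b_x(s)F_x(s+t)b_x(t)^\dagger.$$
The right-hand side is hermitian, which proves (b).

For (c), we show that $f$ solves (2.1) for real $k$. The argument uses only that $F,F'\in L^1$ and that every $I+T_x$ is invertible. Suppose first that $F$ is smooth on $[0,\infty)$ and vanishes for large arguments. Then $x\mapsto b_x$ is smooth into $L^1$, and (3.3) shows that $K$ is smooth and vanishes for large $x+y$. Put $Z:=K_{xx}-K_{yy}$. For smooth $\phi$, two integrations by parts give
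$$[(I+\mathbf K)\phi]''-(I+\mathbf K)\phi''=V\phi+\int_x^\infty dz\,Z(x,z)\phi(z).\tag{7.3}$$
Take $\phi=F(\cdot+y)$. By (3.3), the left-hand side is $-Z(x,y)$ for $x<y$. So $Z(x,\cdot)$ and $V(x)K(x,\cdot)$ solve the same uniquely solvable equation, and $Z=VK$. Now $\phi=e^{ikx}I$ in (7.3) gives $f''+k^2f=Vf$.

In general, choose smooth functions $F^{(l)}$, vanishing for large arguments, that converge to $F$ in $L^1$ together with their first derivatives. They then converge uniformly as well. For large $l$, all the operators $I+T_x^{(l)}$ are invertible. Uniformly in $x$, we have $b_x^{(l)}\to b_x$ in $L^1$ and $L^\infty$, and $\dot b_x^{(l)}\to\dot b_x$ in $L^1$. Hence $f^{(l)}\to f$ uniformly, and by (7.2), $V^{(l)}\to V$ locally in $L^1$. So $f$ solves (2.1).

Since $\|b_x\|_1\to0$, Proposition 4.1(a) identifies $f$ with the Jost solution for real $k$. Uniqueness of the Fourier transform then identifies $K$, and (c) follows.

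By (c) and Proposition 6.2, $F$ and $\tilde F$ satisfy (3.3) with the same $K$. Subtracting the two equations at $y=x=t/2$ gives
$$|F(t)-\tilde F(t)|\le C\int_t^\infty ds\,\sigma(s/2)\,|F(s)-\tilde F(s)|.$$
Both functions are bounded and $\sigma$ is integrable, so Gronwall's inequality proves (d). ∎

**Proposition 7.2** *Under the same assumptions, (3.5) has a solution of rank $n$. It is unique up to an invertible right factor, and it satisfies (2.4).*

PROOF: Inserting (3.2) in (3.1) shows that $S_\infty$ is a hermitian involution and that $G_1$ is hermitian and commutes with $S_\infty$. Thus $P:=(I+S_\infty)/2$ is an orthogonal projection. It commutes with the hermitian matrix $G_1-S_\infty K_0-K_0S_\infty$. Hence
$$\Lambda:=\tfrac12(G_1-S_\infty K_0-K_0S_\infty)P$$
is hermitian and equals $P\Lambda P$. System (3.5) says that the columns of $\begin{bmatrix}A\\B\end{bmatrix}$ lie in the $n$-dimensional space (2.6). Its solutions of rank $n$ are therefore the bases of that space. One of them is $A=P$, $B=\Lambda+I-P$, which satisfies (2.4). ∎

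**Proof of Theorem 3.3:** Let $\mathbf D$ be in the Faddeev class. By Propositions 5.1 and 6.2, its scattering data set has the form required in Definition 3.2 and has properties (1), (2), and (4). By Propositions 6.2(b) and 7.1(a), the solution of (3.3) is the kernel of Proposition 4.1. So (3.4) returns $V$ and $f$. By Propositions 4.2(c) and 7.2, (3.5) returns $(A,B)$. Property (3) now follows from Proposition 4.2(a). This proves (a).

Part (b) is contained in Propositions 7.1 and 7.2.

For (c), mark the scattering data of the constructed $\mathbf D$ with tildes. By (3), Proposition 7.1(c), and the uniqueness in Proposition 4.2(a), we have $\tilde S=S$. Hence $\tilde F_s=F_s$, and Proposition 7.1(d) gives
$$\sum_j\tilde M_j^2e^{-\tilde\kappa_jy}=\sum_jM_j^2e^{-\kappa_jy},\qquad y>0.$$
Distinct exponentials are linearly independent, and a nonnegative matrix has only one nonnegative square root. So the bound-state data agree as well. ∎

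## 8. THE SCATTERING MATRIX AT ZERO ENERGY

It remains to supply the value $S(0)$. The next result and the expansion (8.1) are due to Aktosun, Klaus, and Weder [2]. We obtain (8.1) from a first-order equation and then compare $J$ with the Jost matrix of a problem without potential.

**Proposition 8.1** *If $\mathbf D$ is in the Faddeev class, then $S(k)$ has a limit as $k\to0$.*

PROOF: Let $f_0:=f(0,\cdot)$, and choose $a$ so that $|f_0-I|\le1/2$ for $x\ge a$. On $[a,\infty)$, for real $k$, put
$$\rho:=f_0^\dagger f_0,\qquad u:=f_0^{-1}f(k,\cdot),\qquad p:=W[f_0,f(k)].$$
Since $W[f_0,f_0]=0$, any two matrix functions satisfy $W[f_0v_1,f_0v_2]=v_1^\dagger\rho v_2'-v_1'^\dagger\rho v_2$. In particular $p=\rho u'$, while (2.5) gives $p'=-k^2\rho u$. Therefore
$$\big[e^{ikx}(p-ik\rho u)\big]'=-ik\,e^{ikx}\rho'u.$$
By Proposition 4.1(d), the bracket vanishes at infinity, $\rho'$ is integrable, and $u\to I$ boundedly as $k\to0$. Since $\rho(\infty)=I$, dominated convergence gives
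$$p(a)=ik\Big[\rho(a)u(a)+\int_a^\infty dx\,e^{ik(x-a)}\rho'u\Big]=ikI+o(k).\tag{8.1}$$

Let $\varphi(k,\cdot)$ solve (2.1) with $\varphi(k,0)=A$ and $\varphi'(k,0)=B$. It is entire in $k^2$. Put $v:=f_0^{-1}\varphi(0,\cdot)$, $\alpha:=v(a)$, and $\beta:=\rho(a)v'(a)$. The columns of $\varphi(0,\cdot)$ are independent solutions, and $W[\varphi(0),\varphi(0)]=0$. So the pair $(\alpha,\beta)$ satisfies (2.4). Evaluating a constant Wronskian at $0$ and at $a$, we find
$$-J(-k)^\dagger=W[\varphi(k),f(k)]=\alpha^\dagger p(a)-\beta^\dagger u(a)+O(k^2)=\big[ik\alpha^\dagger-\beta^\dagger+o(k)\big]u(a).$$

Because $|(\beta-ik\alpha)\xi|^2=|\beta\xi|^2+k^2|\alpha\xi|^2$, we have $(\beta-ik\alpha)^{-1}=O(1/k)$. Hence $J(k)=[I+o(1)](\beta-ik\alpha)$, and
$$S(k)=-[I+o(1)]\,(\beta+ik\alpha)(\beta-ik\alpha)^{-1}\,[I+o(1)].$$
The matrix $(\beta+ik\alpha)(\beta-ik\alpha)^{-1}$ is rational in $k$ and unitary for real $k\neq0$, so it has a limit at zero. ∎

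## 9. AN ALTERNATE CHARACTERIZATION OF THE SCATTERING DATA

Property (3) can be replaced by two conditions on $F_s$, as in Theorems 7.1 and 7.2 of [4]. The idea of obtaining the boundary condition from the surjectivity of $\Phi$ comes from Chapter 23 of [4].

**Theorem 9.1** *Let $\mathbf S$ have properties (1), (2), and (4). It is the scattering data set of some $\mathbf D$ in the Faddeev class, up to the values of $S$ on a null set, if and only if both of the following hold:*

**(III)** *The equation $-X(y)+\int_{-\infty}^0dz\,X(z)F_s(z+y)=0$, $y<0$, has no nonzero row solution in $L^2(\mathbf R^-)$.*

**(V)** *The equation $X(y)+\int_0^\infty dz\,X(z)F_s(z+y)=0$, $y>0$, has exactly $\sum_j\operatorname{rank}M_j$ independent row solutions in $L^1(\mathbf R^+)$, or equivalently in $L^2(\mathbf R^+)$.*

PROOF: In (V), an $L^1$ solution is bounded and hence in $L^2$. For an $L^2$ solution, choose $a$ with $\int_{2a}^\infty|F_s|<1$. View the equation on $(a,\infty)$, with the integral over $(0,a)$ as a source in $L^1\cap L^2$. The Neumann series converges in both spaces, so the solution is in $L^1$.

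Construct $V$, $f$, $\Psi$, $\Psi_j$, and $\Phi$ from $\mathbf S$. Formula (6.2) remains valid, and (1.1) holds by Proposition 7.1(d). So $\Phi$ is an isometry, and $U$ is injective with the same closed range.

Let $U_c$ be the first component of $U$. By injectivity, $U$ is onto $\mathcal R$ if and only if $U_c$ has dense range and $\dim\operatorname{Ker}U_c=\sum_j\operatorname{rank}M_j$. The second condition is (V), by Proposition 6.1 with no bound states. For the first, identify $L^2(\mathbf R^+)$ with $\operatorname{Ker}(I-\Theta)$ through $\phi\mapsto\hat\phi|_{k>0}$. Then $U_ch$ becomes a constant multiple of $h+\Theta h$. The orthogonal complement of its range consists of the $\phi\in L^2(\mathbf R^-)$ with $\Theta\phi=\phi$. As $\Theta$ is unitary, it suffices that this equality hold on $\mathbf R^-$. By (6.1), that is the equation in (III) for $X=\phi^\dagger$. Thus (III) and (V) together say that $\Phi$ is onto.

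Suppose $\mathbf S$ comes from $\mathbf D$. For a Borel set $\Delta$, let $1_\Delta$ multiply the components of $\mathcal R$ by $1_\Delta(k^2)$ and $1_\Delta(-\kappa_j^2)$. The proof of Proposition 5.2 shows that $\|1_\Delta\Phi g\|=\|E(\Delta)g\|$. Applied to $\Delta$ and its complement, this gives $1_\Delta\Phi=\Phi E(\Delta)$. So if $(\phi,v_1,\dots,v_N)$ is orthogonal to the range, then for every $g$ of bounded support,
$$\phi(k)^\dagger\int_0^\infty dx\,\Psi(k,x)^\dagger g(x)=0\ \text{ a.e.},\qquad v_j^\dagger\int_0^\infty dx\,\Psi_j^\dagger g=0.$$
Let $g$ run through the coordinate vectors times indicators of rational intervals. We get $\Psi(k,\cdot)\phi(k)=0$ for almost every $k$, and $\Psi_jv_j=0$. Hence $\phi=0$ and $v_j=0$, so $\Phi$ is onto.

Conversely, suppose $\Phi$ is onto, so that $\Phi^\dagger$ is an isometry. For bounded $\phi$ with compact support in $(0,\infty)$, put
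$$u_\phi(x):=\int_0^\infty dk\,\Psi(k,x)\phi(k)=\sqrt{2\pi}\,\Phi^\dagger(\phi,0,\dots,0).$$
Then $-u_\phi''+Vu_\phi=u_{k^2\phi}$ and $(u_{k^2\phi},u_\chi)=(u_\phi,u_{k^2\chi})$. By Proposition 4.1(d) and the Riemann–Lebesgue lemma, $u_\phi$ vanishes at infinity and $u_\phi'$ is bounded. Hence (2.5) gives $W[u_\phi,u_\chi](0)=0$.

Thus $\omega$ vanishes on the space $\mathcal L$ of all vectors $(u_\phi(0),u_\phi'(0))$, and $\dim\mathcal L\le n$. Since $\phi$ is arbitrary, for almost every $k>0$ this space contains the Cauchy data of the $n$ independent columns of $\Psi(k,\cdot)$. A basis of $\mathcal L$ therefore gives matrices $A,B$ satisfying (2.4) for which these $\Psi(k,\cdot)$ satisfy (2.3). By Proposition 4.2(a) and (3.1), $S$ agrees almost everywhere with the scattering matrix of $\{V,A,B\}$. The bound-state data agree as in the proof of Theorem 3.3(c). ∎

In [4], condition (III) also asks that $F_s'$ belong to $L^1+L^2$ on $\mathbf R^-$. This is necessary by (4.8), and it was not needed above for sufficiency.
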